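\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Three perfect matchings in cubic graphs -- beyond $27/35$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
We prove that every bridgeless cubic graph with $m$ edges has three perfect matchings that
cover at least $(27/35+1/360360)\cdot m$ edges, which improves the bound of
Kaiser, Král', and Norine from 2005.
\end{abstract}

\section{Introduction}
The \emph{Berge--Fulkerson conjecture} \cite{F} asserts that every bridgeless cubic graph has
six perfect matchings that together cover each edge exactly twice. Mazzuoccolo \cite{Maz1}
showed that it is equivalent to the statement that the edges of every such graph can be covered
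by five perfect matchings. This leads to the question of how many edges can be covered by
fewer matchings. For a bridgeless cubic graph $G$, let $m_k(G)$ be the largest fraction of the
edges of $G$ contained in a union of $k$ perfect matchings.

Kaiser, Král', and Norine \cite{KKN} proved that $m_2(G)\ge 3/5$, which is attained by the Petersen
graph, and that $m_3(G)\ge 27/35$. Their method was extended to larger $k$ in \cite{Maz2}. The
conjectured bound for three matchings is $4/5$. Patel \cite{P} derived it from the
Berge--Fulkerson conjecture, and Máčajová and Mazák \cite{MM} showed that every rational number
in $[4/5,1)$ is a value of $m_3$. Very recently Mazák \cite{M} proved that
$m_3(G)\ge 27/35+1/150675$ when $G$ is cyclically $4$-edge-connected. As he points out,
$27/35$ has remained the best known bound for general bridgeless cubic graphs for more than
twenty years.

We show that the constant $27/35$ is not optimal, with no assumption on connectivity.

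\begin{theorem}\label{thm1}
Every bridgeless cubic graph $G$ satisfies
$$m_3(G)\ge \frac{27}{35}+\frac{1}{360360}.$$
If $G$ is cyclically $4$-edge-connected, then $m_3(G)\ge 27/35+1/66150$.
\end{theorem}
\noindent The second statement more than doubles the gain obtained in \cite{M}. In both cases the
matchings can be found in polynomial time. The improvements are small, and the conjectured bound
$4/5$ remains open.

Like \cite{KKN}, we choose the matchings one after another at random with prescribed marginals.
From Mazák \cite{M} we take the idea of perturbing the marginals of the second and the third
matching in opposite directions. He constructs the perturbation explicitly, using cyclic
$4$-edge-connectivity. We instead estimate the dimension of a linear space of perturbations. This
dimension is easy to follow when the graph is split along small cuts.

In Section~\ref{sec2} we define the space of perturbations and reformulate Theorem~\ref{thm1} as
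Theorem~\ref{thm2}. In Section~\ref{sec3} we show that the number of additionally covered edges is
at least proportional to the dimension of this space. Section~\ref{sec4} splits the graph into
pieces, and the pieces into atoms. Section~\ref{sec5} contains the main estimate
(Lemma~\ref{atomdim}), which says that the relevant $7$-edge-cuts of an atom impose few independent
conditions. Pieces isomorphic to $K_4$ add nothing to the dimension, so in
Section~\ref{sec6} we treat them by local changes of the third matching. In Section~\ref{sec7} we
combine the two estimates and describe the algorithm.

\section{Cuts, perturbations}\label{sec2}

Graphs may have parallel edges; loops created by contractions are deleted. Let $G$ be a graph of
even order. For disjoint sets $X,Y\subseteq V(G)$, let $E(X,Y)$ be the set of edges between $X$ and
$Y$, and let $e(X,Y)=|E(X,Y)|$. We write $\overline X=V(G)-X$, $X+v=X\cup\{v\}$, and
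$\partial(X)=E(X,\overline X)$. If $X$ and $\overline X$ are non-empty, then $\partial(X)$ is a
\emph{cut} with \emph{shores} $X$ and $\overline X$. A \emph{$k$-cut} is a cut with $k$ edges. A cut
is \emph{odd} if its shores have odd size, and \emph{trivial} if one shore is a single vertex. A
perfect matching contains an odd number of edges of every odd cut. In a cubic graph a $k$-cut is odd
exactly when $k$ is odd. A set $X$ \emph{splits} a set $Y$ if both $Y\cap X$ and $Y-X$ are non-empty.
The cuts $\partial(X)$ and $\partial(Y)$ \emph{cross} if $X$ splits both $Y$ and $\overline Y$.

For $h:E(G)\to\mathbb R$ and $K\subseteq E(G)$ let $h(K)=\sum_{e\in K}h(e)$. We abbreviate
$h(\partial(X))$ to $h[X]$. For all $X$ and $Y$ we have
\begin{align}
h[X]+h[Y]&=h[X\cap Y]+h[X\cup Y]+2h(E(X-Y,Y-X)),\label{unc1}\\
h[X]+h[Y]&=h[X-Y]+h[Y-X]+2h(E(X\cap Y,\overline{X\cup Y})).\label{unc2}
\end{align}
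With $h\equiv1$ these identities compare the sizes of the cuts.

We use two known theorems. A \emph{fractional perfect matching} is a non-negative function on the
edges whose sum is $1$ on every trivial cut and at least $1$ on every odd cut.

\begin{theorem}[Edmonds \cite{E}]\label{edmonds}
For every fractional perfect matching $x$ there is a random perfect matching that contains each edge
$e$ with probability $x(e)$.
\end{theorem}
\noindent If $K$ is an odd cut with $x(K)=1$, then this random matching contains exactly one edge
of $K$ with probability $1$.

\begin{theorem}[Kaiser and Škrekovski \cite{KS}]\label{ks}
Every connected bridgeless cubic graph has a perfect matching that contains no inclusion-minimal
cut of size $3$ or $4$.
\end{theorem}
\noindent (The case with parallel edges follows from the simple case by inserting a copy of $K_4$
minus an edge into every edge.)

\medskip

A \emph{$5$-graph} is a graph whose edges are either \emph{light}, with weight $1$, or \emph{heavy},
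with weight $2$, such that every trivial cut has weight $5$ and every odd cut has weight at least
$5$. The weight of every odd cut of a $5$-graph is odd. We define the following notions in a
$5$-graph $A$.
\begin{itemize}
\item A \emph{tight cut} is an odd cut of weight $5$.
\item A perfect matching is \emph{good} if it contains exactly one edge of every tight cut.
\item A \emph{dangerous cut} is an odd cut that consists of seven light edges and is contained in
some good perfect matching.
\item A \emph{perturbation} is a function $h:E(A)\to\mathbb R$ such that $h(K)=0$ for every tight
cut $K$ and for every dangerous cut $K$.
\end{itemize}
The perturbations form a linear space. We denote its dimension by $d(A)$.

Let $G$ be a bridgeless cubic graph. A perfect matching $M$ of $G$ is \emph{proper} if it contains
exactly one edge of every $3$-cut. If $M$ is proper, then by declaring the edges of $M$ light and the
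other edges heavy we obtain a $5$-graph $G_M$. Its tight cuts are the $3$-cuts of $G$ and the
$5$-cuts contained in $M$.

Suppose that $G$ has $n$ vertices, and let $u(G)$ be the smallest number of edges left uncovered by
three perfect matchings. The bound $27/35$ says that $u(G)\le 12n/35$. We call
$\gamma(G)=12n/35-u(G)$ the \emph{gain} of $G$. Since $G$ has $3n/2$ edges and its components can be
treated separately, Theorem~\ref{thm1} follows from the next statement.

\begin{theorem}\label{thm2}
Let $G$ be a connected bridgeless cubic graph on $n$ vertices. Then $\gamma(G)\ge n/240240$.
If every $3$-cut of $G$ is trivial, then $\gamma(G)\ge n/44100$.
\end{theorem}

A $3$-edge-colourable graph has gain $12n/35$. In the rest of the paper $G$ is therefore a connected
bridgeless cubic graph on $n$ vertices that is not $3$-edge-colourable.

\section{Choosing the matchings}\label{sec3}

For a perfect matching $M_i$, let $u_i$ be the function equal to $0$ on $M_i$ and to $1$ on the other
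edges. The next two lemmas adapt the computation of Mazák \cite[Section 3]{M} to our perturbations.

\begin{lemma}\label{marginals}
Let $M_1$ be a proper perfect matching of $G$, and let $h$ be a perturbation of $G_{M_1}$ with
$|h(e)|\le1$ for every edge $e$. Then
$$y=(7+7u_1+2h)/35$$
is a fractional perfect matching, and a random perfect matching with marginals $y$ is good in
$G_{M_1}$. Moreover, for every good perfect matching $M_2$,
$$z=(12+17u_1+7u_2-2h)/84$$
is a fractional perfect matching, and $z(K)=1$ for every $3$-cut $K$.
\end{lemma}
\begin{proof}
On every edge we have $35y\ge5+7u_1$ and $84z\ge10+17u_1+7u_2$. Let $K$ be an odd cut. The numbers
$u_1(K)$ and $u_2(K)$ are even.

If $K$ is tight, then $h(K)=0$ and $|K|+u_1(K)=5$, so $y(K)=1$. Otherwise either $|K|\ge7$, or
$|K|=5$ and $u_1(K)\ge2$. In both cases $35y(K)\ge35$. This proves the statements about $y$.

We turn to $z$. If $|K|=3$, then $h(K)=0$ and $u_1(K)=u_2(K)=2$, so $z(K)=1$. If $|K|\ge9$, then
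$84z(K)\ge90$. If $|K|\in\{5,7\}$ and $u_1(K)\ge2$, then $84z(K)\ge50+34$. It remains to consider
$5$-cuts and $7$-cuts contained in $M_1$. Such a $5$-cut is tight, hence $h(K)=0$, $u_2(K)=4$, and
$84z(K)=88$. For such a $7$-cut either $u_2(K)\ge2$ and $84z(K)\ge70+14$, or $K\subseteq M_2$. In the
last case $K$ is dangerous, so $h(K)=0$ and $z(K)=1$.
\end{proof}

\begin{lemma}\label{gaindim}
If $M$ is a proper perfect matching of $G$, then $\gamma(G)\ge d(G_M)/1470$.
\end{lemma}
\begin{proof}
Let $d=d(G_M)$ and $F=E(G)-M$; thus $|F|=n$. The perturbations with all values in $[-1,1]$ form a
polytope of dimension $d$. Let $h$ be a vertex of this polytope. Then $|h(e)|=1$ for at least $d$
edges $e$; we call such edges \emph{saturated}. Replacing $h$ by $-h$ if necessary, we may assume
that $h(F)\ge0$.

The three values of $h$ at a vertex of $G$ sum to zero, so at most two of the three edges are
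saturated. If one is saturated, then the squares of the values on the two edges of $F$ sum to at
least $1/2$. If two are saturated, then these squares sum to at least $1$. Summation over all
vertices gives $\sum_{e\in F}h(e)^2\ge d/2$.

Set $M_1=M$. Choose $M_2$ with marginals $y$ and then $M_3$ with marginals $z$, as in
Lemma~\ref{marginals}. An edge $e\in F$ stays uncovered with probability
$$
\frac{21-2h(e)}{35}\cdot\frac{24+h(e)}{42}=\frac{12}{35}-\frac{9h(e)}{490}-\frac{h(e)^2}{735}.
$$
The expected number of uncovered edges is thus at most $12n/35-d/1470$.
\end{proof}

\section{Pieces and atoms}\label{sec4}

Let $\partial(T)$ be a non-trivial tight cut of a $5$-graph $A$. To \emph{decompose} $A$ along this
cut means to replace $A$ by the two graphs obtained by contracting $\overline T$ and $T$,
respectively, to a single vertex. Both are $5$-graphs with at least four vertices. The following
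lemma extends the usual uncrossing of tight cuts (see \cite{ELP}) to dangerous cuts.

\begin{lemma}\label{glue}
If $A$ is decomposed into $A_1$ and $A_2$ along a tight cut with $k$ edges, then
$d(A)\ge d(A_1)+d(A_2)-(k-1)$.
\end{lemma}
\begin{proof}
Let the cut be $\partial(T)$, where $T\subseteq V(A_1)$. Perturbations of $A_1$ and of $A_2$ sum to
zero on $\partial(T)$. Hence the pairs of perturbations that agree on $\partial(T)$ form a space of
dimension at least $d(A_1)+d(A_2)-(k-1)$. Such a pair defines a function $h$ on $E(A)$, and it
suffices to show that $h$ is a perturbation.

Let $\partial(X)$ be tight or dangerous. By passing to $\overline X$ we may assume that $|X\cap T|$
is odd. Then $K_1=\partial(X\cap T)$ is an odd cut of $A_1$ and $K_2=\partial(X\cup T)$ is an odd cut
of $A_2$. Let $D=E(X-T,T-X)$. We apply (\ref{unc1}) to the weights. If $\partial(X)$ is tight, then
$D=\emptyset$ and both $K_1$ and $K_2$ are tight.

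Suppose that $\partial(X)$ is dangerous, and let $N$ be a good perfect matching containing it. The
weights of $K_1$ and $K_2$ and twice the weight of $D$ sum to $12$, and
$|N\cap K_1|+|N\cap K_2|+2|N\cap D|=8$. If both $K_1$ and $K_2$ were tight, then $D$ would be a single
edge and the last sum would be at most $4$. Therefore $D=\emptyset$, one of the two cuts is tight,
and the other one has weight $7$ and contains seven edges of $N$. Since $N$ induces good perfect
matchings of $A_1$ and $A_2$, the latter cut is dangerous in its graph.

In both cases $h(K_1)=h(K_2)=0$ and $D=\emptyset$, so $h[X]=0$ by (\ref{unc1}).
\end{proof}

From now on we fix a perfect matching $M$ of $G$ given by Theorem~\ref{ks}. Since $G$ is bridgeless,
both shores of every $3$-cut induce connected subgraphs. In particular, every $3$-cut is
inclusion-minimal and $M$ is proper.

We decompose $G_M$ along non-trivial $3$-cuts for as long as possible. The resulting graphs are
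connected, bridgeless, and cubic; we call them \emph{pieces}. A piece on four vertices is either $K_4$
or a $4$-circuit with two opposite edges doubled. A piece $H$ on at least six vertices is
$3$-edge-connected. Indeed, from a $2$-cut of $H$ we would get a non-trivial $3$-cut by moving an end
of one of its edges out of a shore with at least four vertices.

Every non-trivial tight cut of such a piece $H$ consists of five light edges. We decompose $H$ along
non-trivial tight cuts for as long as possible and call the resulting $5$-graphs the \emph{atoms} of
$H$. A vertex of an atom is either \emph{cubic}, that is, a vertex of $H$ with one light and two heavy
edges, or \emph{quintic}, that is, a contracted set with five light edges.

\begin{lemma}\label{atoms}
Every atom has the following properties.
\begin{enumerate}
\item Every non-trivial odd cut consisting of light edges has at least $7$ edges.
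\item Every cut consisting of light edges has at least $5$ edges.
\item The heavy edges form disjoint circuits of length at least $5$, which cover exactly the cubic
vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds because an atom has no non-trivial tight cut. A cut violating part 2 is also a cut of
the $3$-edge-connected piece $H$. It thus has $3$ or $4$ edges and its shores in $H$ are connected.
Each vertex of $H$ represents a connected subgraph of $G$, so the cut is inclusion-minimal in $G$.
This contradicts the choice of $M$. The heavy edges form a $2$-factor of $H$, and no cut used to
obtain the atoms meets it. A circuit of length at most $4$ in this $2$-factor would be a shore of a
cut of $H$ with at most four edges, all light, which we have just excluded.
\end{proof}

\section{Dangerous cuts in an atom}\label{sec5}

In this section we fix an atom $A$. We bound the number of linear conditions needed to make a
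function vanish on all its dangerous cuts. The property of dangerous cuts that we use is that they
are matchings.

A \emph{dangerous set} is a shore of a dangerous cut, and a \emph{dangerous edge} is an edge of a
dangerous cut. A circuit meets a cut in an even number of edges, so no dangerous edge lies in a
circuit of length $2$ or $3$. A \emph{$7$-set} is a set $Y$ of odd size such that $\partial(Y)$
consists of seven dangerous edges. Dangerous sets and complements of $7$-sets are $7$-sets, and every
$7$-set has at least three vertices.

Let $X$ be a dangerous set and let $Y$ be a $7$-set. Exactly one of the sets $Y\cap X$ and $Y-X$ has
odd size. We call it the \emph{odd part} of $Y$ with respect to $X$. The other one is the \emph{even
part}.

\begin{lemma}\label{split}
Let $X$ be a dangerous set and let $Y$ be a $7$-set with odd part $P$ and even part $B$. Let $P'$ be
the odd part of $\overline Y$. Then
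\begin{enumerate}
\item $P$ and $P'$ are $7$-sets, and $h[X]+h[Y]=h[P]+h[P']$ for every function $h$;
\item if $B\ne\emptyset$, then $e(B,P)=e(B,\overline Y)\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $P=X\cap Y$; then $P'=\overline{X\cup Y}$. All edges of $\partial(P)$,
$\partial(P')$, and $\partial(B)$ lie in $\partial(X)\cup\partial(Y)$, so they are dangerous and light.
Suppose that $P=\{v\}$. Then $v$ is quintic. At most one of its edges is in the matching
$\partial(X)$, so at least four are in $\partial(Y)$. Hence $|\partial(Y-\{v\})|\le4$, contrary to part 2
of Lemma~\ref{atoms}. In the same way $|P'|>1$. By part 1 of Lemma~\ref{atoms}, both $\partial(P)$ and
$\partial(P')$ have at least seven edges. By (\ref{unc1}) they have exactly seven edges and
$E(X-Y,Y-X)=\emptyset$. This proves part 1.

The equality in part 2 follows from $|\partial(P)|=|\partial(Y)|$, and the inequality from
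$|\partial(B)|\ge5$.
\end{proof}

Thus a $7$-set split by $X$ spans at least three edges of $\partial(X)$. In particular, $X$ cannot
split three pairwise disjoint $7$-sets.

Assume that $A$ has a dangerous cut. Let $\mathcal L$ be an inclusion-maximal family of pairwise
non-crossing cuts whose shores are $7$-sets. We represent $\mathcal L$ by a tree in the usual way. The
vertices of $A$ are partitioned into possibly empty \emph{regions}, one for each node of the tree. The
edges of the tree correspond to the cuts of $\mathcal L$, and the shores of a cut are the unions of the
regions on the two sides of its edge. The vertices outside the region of a node of degree $j$ are thus
divided into $j$ disjoint $7$-sets, the \emph{branches} at this node.

The cuts of $\mathcal L$ need not generate all dangerous cuts, because uncrossing may produce a single
vertex. We now describe this obstacle. A vertex $v$ is \emph{exceptional} if there is a dangerous set
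$$X=B\cup\{v\}\cup B',$$
where $B$ and $B'$ are non-empty subsets of even size of two different branches $Y$ and $Y'$ at the
node whose region contains $v$. We call $X$ a \emph{witness} for $v$.

\begin{lemma}\label{exceptional}
Let $X=B\cup\{v\}\cup B'$ be a witness for $v$. Then
\begin{enumerate}
\item $v$ is quintic and has at least two edges to each of $B$ and $B'$;
\item $|\partial(B)|=2e(\{v\},B)+2\le8$, and similarly for $B'$;
\item there is exactly one edge from $B$ to $\overline{Y+v}$, and it is also the only edge from $B'$ to
$\overline{Y'+v}$;
\item this edge, which we denote by $e_v$, does not depend on the witness.
\end{enumerate}
\end{lemma}
\begin{proof}
All edges at $v$ lie in $\partial(X)\cup\partial(Y)\cup\partial(Y')$, so $v$ is quintic. Let
$a=e(\{v\},B)$ and $k=e(B,\overline Y)$. By Lemma~\ref{split}, $k\ge3$ and $|\partial(B)|=2k$. The set
$B+v$ is the odd part of $\overline{Y'}$, hence a $7$-set. Thus $2k+5-2a=7$, that is, $a=k-1$. The same
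holds for $B'$. This gives parts 1 and 2. It also shows that there is exactly one edge $f$ from $B$ to
$\overline{Y+v}$ and exactly one edge $f'$ from $B'$ to $\overline{Y'+v}$. If $f\ne f'$, then neither of
them joins $B$ to $B'$, so both are in $\partial(X)$. But $\partial(X)$ also has three edges inside $Y$
and three edges inside $Y'$, a contradiction. This proves part 3.

By part 1, the vertex $v$ determines the pair $\{Y,Y'\}$ and has at most three edges to $Y$. Let
$\tilde X$ be another witness for $v$. Set $\tilde B=\tilde X\cap Y$, $\tilde a=e(\{v\},\tilde B)$,
$P=Y-B$, $\tilde P=Y-\tilde B$, and $I=B\cap\tilde B$. The sets $P$ and $\tilde P$ are $7$-sets, and
$e(\{v\},I)\ge a+\tilde a-3\ge1$.

Suppose that $|I|$ is odd. Then $B-\tilde B$ is the odd part of $\tilde P$ with respect to $X$, and
$\tilde B-B$ is the odd part of $P$ with respect to $\tilde X$. Both are $7$-sets, and (\ref{unc2}) gives
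$$14\le(2a+2)+(2\tilde a+2)-2(a+\tilde a-3)=10,$$
a contradiction.

Hence $|I|$ is even. Then $P\cap\tilde P$ is the odd part of $P$ with respect to $\tilde X$, so it is a
$7$-set. By (\ref{unc1}) and part 1 of Lemma~\ref{atoms}, $P\cup\tilde P=Y-I$ is a $7$-set too.
Therefore exactly half of the edges of $\partial(I)$ leave $Y$. If the two witnesses gave different
edges in part 3, then all edges from $I$ to $\overline Y$ would end in $v$. Then $\partial(I+v)$ would be
a non-trivial odd cut consisting of five light edges, contrary to Lemma~\ref{atoms}.
\end{proof}

\begin{lemma}\label{span}
Let $h:E(A)\to\mathbb R$ sum to zero on every trivial cut and on every cut of $\mathcal L$, and let
$h(e_v)=0$ for every exceptional vertex $v$. Then $h$ is a perturbation of $A$.
\end{lemma}
\begin{proof}
All tight cuts of $A$ are trivial. Let $X$ be a dangerous set, and let $P(Y)$ denote the odd part of a
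$7$-set $Y$ with respect to $X$. By part 1 of Lemma~\ref{split}, it suffices to prove that $h[P(Y)]=0$
for every shore $Y$ of a cut of $\mathcal L$. We use induction on $|Y|$.

Consider the node at which $\overline Y$ is a branch. Let $R$ be its region and let $Y_1,\dots,Y_k$,
$k\ge0$, be its other branches, so that $Y=R\cup Y_1\cup\dots\cup Y_k$. By passing to $\overline X$ we may
assume that $P(Y)=X\cap Y$; then $|X\cap\overline Y|$ is even. We start with the $7$-set $S=P(Y)$ and
modify it in two rounds.
\begin{enumerate}
\item For each $Y_i$ split by $X$ with $|X\cap Y_i|$ odd, we replace $S$ by $S'=S\cup Y_i$.
\item For each $Y_i$ split by $X$ with $|X\cap Y_i|$ even, we replace $S$ by $S'=S-Y_i$.
\end{enumerate}
In each step $S'$ is a subset of $Y$ of odd size, and (\ref{unc1}) or (\ref{unc2}) reads
\begin{equation}\label{step}
h[S]+h[Y_i]=h[S']+h[P(Y_i)]+2h(D)
\end{equation}
for the corresponding set of edges $D$. Here $h[Y_i]=0$, and $h[P(Y_i)]=0$ by induction. Suppose that
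$S$ is a $7$-set and $|S'|\ge3$. The same identity for the sizes of the cuts and part 1 of
Lemma~\ref{atoms} show that $S'$ is a $7$-set and $D=\emptyset$. Thus $h[S]=h[S']$.

If $|S'|\ge3$ in all steps, then the final set is a $7$-set that splits no branch at our node. Its cut
crosses no cut of $\mathcal L$, so it belongs to $\mathcal L$, and $h[P(Y)]=0$.

Otherwise consider the first step in which $S'$ is a single vertex $v$. This step is in the second
round, and $S=B+v$, where $B=X\cap Y_i$. As $S$ contains no whole branch, $X$ contains no branch and
the first round was empty. So $X$ meets every branch in a set of even size, and $X\cap R=\{v\}$. Moreover,
$X$ meets at most two branches, because it splits each branch that it meets. If $X=B+v$, then $v$ is
quintic and has at least four edges to $Y_i$, which gives $|\partial(Y_i+v)|\le4$, contrary to
Lemma~\ref{atoms}. Hence $X$ is a witness for $v$. In (\ref{step}) we have
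$D=E(B,\overline{Y_i+v})=\{e_v\}$, and so $h[P(Y)]=h[S]=0$.
\end{proof}

It remains to count the conditions in Lemma~\ref{span}. A node of the tree is \emph{special} if it has
degree $2$ and its region consists of two exceptional vertices. The other nodes are \emph{ordinary}.

\begin{lemma}\label{special}
The tree contains no path on three special nodes.
\end{lemma}
\begin{proof}
Suppose that $R_0$, $R_1$, $R_2$ are the regions along such a path, and let $W$ be their union. Let $Y$
and $Y'$ be the branches at the node of $R_0$, where $R_1\cup R_2\subseteq Y$, and let
$Z=Y-(R_1\cup R_2)$. The set $W$ consists of six quintic vertices and
$\partial(W)\subseteq\partial(Y')\cup\partial(Z)$, so $W$ spans at least $(30-14)/2=8$ edges. Edges
between different regions are dangerous, and each $R_i$ spans at most one edge by part 1 of
Lemma~\ref{exceptional}. Hence $W$ induces a simple triangle-free graph, and any $k$ of its vertices
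span at most $\lfloor k^2/4\rfloor$ edges.

Let $X$ be a witness for a vertex of $R_0$. It splits $Y$, $Y'$, and $W$. If $X$ splits $Z$ too, then at
least six edges of $\partial(X)$ lie inside $Y'$ or $Z$, so at most one lies inside $W$. The non-empty
sets $W\cap X$ and $W-X$ span at most six edges in total. So $W$ spans at most seven edges, a
contradiction.

Thus $X$ does not split $Z$, and the odd part $P$ or the even part $B$ of $Y$ is contained in
$R_1\cup R_2$. Both parts have at least three vertices, because they are joined by at least three edges
of the matching $\partial(X)$. A set of three or four vertices of $W$ is left by at least $11$ edges.
However, $|\partial(P)|=7$ and $|\partial(B)|\le8$.
\end{proof}

We no longer assume that $A$ has a dangerous cut.

\begin{lemma}\label{atomdim}
Let $A$ be an atom with $r$ cubic and $s$ quintic vertices, $(r,s)\ne(6,0)$. Then
$$d(A)\ge\frac r{30}+\frac s6+\frac{11}3.$$
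\end{lemma}
\begin{proof}
The functions that sum to zero on all trivial cuts form a space of dimension at least
$|E(A)|-|V(A)|=(r+3s)/2$. If $A$ has no dangerous cut, then we only need $7r/15+4s/3\ge11/3$. This holds
in each of the three possible cases: $r=0$ and $s\ge4$; $r\ge5$ and $s\ge1$; $r\ge8$ and $s=0$.

Assume that $A$ has a dangerous cut, and let $\rho$ be the sum of $|\mathcal L|$ and the number of
exceptional vertices. By Lemma~\ref{span}, $d(A)\ge(r+3s)/2-\rho$. For a node $\nu$ of the tree let
$j_\nu$ be its degree, and let $r_\nu$, $s_\nu$, and $x_\nu$ be the numbers of cubic, quintic, and
exceptional vertices in its region. We have $x_\nu\le s_\nu$, and either $r_\nu=0$ or $r_\nu\ge5$ by part 3
of Lemma~\ref{atoms}. We claim that every ordinary node satisfies
\begin{equation}\label{node}
\frac53-\frac43(j_\nu-2)+x_\nu\le\frac43s_\nu+\frac37r_\nu.
\end{equation}
\begin{itemize}
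\item If $j_\nu=1$, then $x_\nu=0$, the left side equals $3$, and the region is a $7$-set. Hence
$s_\nu\ge3$, or $r_\nu\ge7$ (a cubic vertex has only one light edge), or both $s_\nu\ge1$ and
$r_\nu\ge5$. In each case the right side is at least $3$.
\item If $j_\nu=2$, then the region is non-empty and has even size. The case $r_\nu\ge5$ is clear, so let
$r_\nu=0$. If $s_\nu=2$, then $x_\nu\le1$ as the node is ordinary. If $s_\nu\ge4$, then we use
$x_\nu\le3$, which holds because each exceptional vertex has at least two edges to either branch.
\item If $j_\nu=3$, then the region has odd size, so $s_\nu\ge1$ or $r_\nu\ge5$. The left side is at most
$s_\nu+1/3$.
\item If $j_\nu\ge4$, then the left side is less than $s_\nu$.
\end{itemize}
This proves (\ref{node}).

Let there be $t$ special and $k$ ordinary nodes. Suppressing the special nodes gives a tree with $k-1$
edges, so $t\le2(k-1)$ by Lemma~\ref{special}. With all sums taken over the ordinary nodes, we have
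$\sum(j_\nu-2)=-2$, and therefore
\begin{align*}
\rho&=3t+(k-1)+\sum x_\nu\ \le\ \frac83t+\frac53(k-1)+\sum x_\nu\\
&=\frac43\cdot2t+\sum\left(\frac53-\frac43(j_\nu-2)+x_\nu\right)-\frac{13}3
\ \le\ \frac43s+\frac37r-\frac{13}3.
\end{align*}
Thus $d(A)\ge r/14+s/6+13/3$, and the lemma follows.
\end{proof}

Let $q$ be the number of pieces of $G$ that are not isomorphic to $K_4$, and let $p$ be the total number of
their vertices.

\begin{lemma}\label{dimension}
We have $d(G_M)\ge p/30+4q/5$.
\end{lemma}
\begin{proof}
By Lemma~\ref{glue}, $d(G_M)-2\ge\sum_H(d(H)-2)$, where the sum is over all pieces. As $d(K_4)=2$, it
suffices to show that every other piece $H$ satisfies
\begin{equation}\label{piece}
d(H)-2\ge|V(H)|/30+4/5.
\end{equation}
If $H$ has four vertices, then it is bipartite and all its odd cuts are trivial, so $d(H)=3$. If $H$ has six
vertices and is itself an atom, then it has no dangerous cut and $d(H)\ge9-6=3$. In both cases
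(\ref{piece}) holds.

Otherwise Lemma~\ref{atomdim} applies to all atoms of $H$. If there are $k$ of them, then together they have
$|V(H)|$ cubic and $2(k-1)$ quintic vertices. By Lemma~\ref{glue},
$$
d(H)\ge\frac{|V(H)|}{30}+\frac{k-1}3+\frac{11k}3-4(k-1)=\frac{|V(H)|}{30}+\frac{11}3,
$$
which implies (\ref{piece}).
\end{proof}

\section{Pieces isomorphic to $K_4$}\label{sec6}

If most pieces are isomorphic to $K_4$, then Lemma~\ref{dimension} says little. In this case we find many
disjoint places where a matching can be changed locally. Subgraphs of this kind, found along chains of
small cuts, were used by Esperet, Kardoš, King, Král', and Norine \cite{EKKKN} to count perfect matchings.

Each step of the decomposition of $G$ into pieces creates two new vertices, which we call \emph{markers}.
Joining the two pieces that contain the markers of each step gives a tree $\mathcal T$ on the pieces.
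For a subtree $\mathcal S$ of $\mathcal T$, let $G_{\mathcal S}$ be the graph obtained by undoing the steps that
correspond to the edges of $\mathcal S$. Its edges are edges of $G$, and its vertices are vertices of $G$ or
markers.

Suppose that all pieces in $\mathcal S$ are isomorphic to $K_4$. Each edge of $K_4$ lies in exactly one
perfect matching. Hence $G_{\mathcal S}$ has exactly three perfect matchings that induce a perfect matching in
every piece of $\mathcal S$, and they partition its edges. We call them the \emph{colour classes}. Every
proper perfect matching of $G$ induces a colour class of $G_{\mathcal S}$. Since $G$ is not
$3$-edge-colourable, we also see that $q\ge1$.

Such a subtree $\mathcal S$ is \emph{flexible} if $G_{\mathcal S}$ has a colour class $C$ and a perfect matching
$N\ne C$ that agrees with $C$ on all edges incident with markers.

\begin{lemma}\label{gainflex}
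If $\mathcal T$ has $b$ pairwise disjoint flexible subtrees, then $\gamma(G)\ge b/105$.
\end{lemma}
\begin{proof}
The constant function $1/3$ is a fractional perfect matching of $G$. Choose $M_1$ with these marginals; it
is proper. Then choose $M_2$ and $M_3$ by Lemma~\ref{marginals} with $h=0$; they are proper too. Every edge
is uncovered with probability $\frac23\cdot\frac35\cdot\frac47=\frac8{35}$, so the expected number of
uncovered edges is $12n/35$. Every edge lies in all three matchings with probability
$\frac13\cdot\frac15\cdot\frac17=\frac1{105}$.

Let $\mathcal S$ be one of the subtrees, with $C$ and $N$ as in the definition. A colour class is determined
by any one of its edges, so with probability $1/105$ all three matchings induce $C$. In that case we replace
$C-N$ by $N-C$ in $M_3$. The result is a perfect matching of $G$. The removed edges remain covered by $M_1$,
and the added edges were not covered before. For different subtrees these changes take place on disjoint sets
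of vertices. Together they decrease the expected number of uncovered edges by at least $b/105$.
\end{proof}

We delete, simultaneously, all leaves of $\mathcal T$ that are isomorphic to $K_4$, and denote the resulting
tree by $\mathcal T'$. The graph $G'=G_{\mathcal T'}$ is obtained from $G$ by contracting disjoint triangles. Note
that a perfect matching extends uniquely over a triangle that replaces a vertex. For a subtree $\mathcal S$ of
$\mathcal T'$, let $\mathcal S^+$ consist of $\mathcal S$ and all deleted leaves adjacent to it.

\begin{lemma}\label{flexible}
Let $\mathcal S$ be a subtree of $\mathcal T'$ whose pieces are all isomorphic to $K_4$. Then $\mathcal S^+$ is
flexible if
\begin{enumerate}
\item $\mathcal S$ is a single leaf of $\mathcal T'$, or
\item $\mathcal S$ is a path on $11$ pieces, each of degree $2$ in $\mathcal T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $\mathcal S$ is adjacent to a deleted leaf. Together they form a prism with triangles
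$v_1v_2v_3$ and $w_1w_2w_3$ and edges $v_iw_i$, where the vertices $w_i$ come from the deleted leaf and $v_1$
is the marker that corresponds to the edge of $\mathcal T'$. We take $C=\{v_1w_1,v_2v_3,w_2w_3\}$ and
$N=\{v_1w_1,v_2w_2,v_3w_3\}$. If $v_2$ or $v_3$ represents a triangle, then we extend both matchings over it.

In the second case it likewise suffices to find $C$ and $N$ in $G_{\mathcal S}$ that agree at the two markers
corresponding to the edges of $\mathcal T'$ that leave $\mathcal S$. Let $H_1,\dots,H_{11}$ be the pieces along the
path. Let $K_0,\dots,K_{11}$ be the $3$-cuts that correspond to the edges of $\mathcal T'$ incident with them,
so that $H_i$ lies between $K_{i-1}$ and $K_i$. Each $K_i$ has one edge of each colour. The cuts $K_{i-1}$ and
$K_i$ have one common edge; let $c_i$ be its colour. The two vertices of $H_i$ not incident with this edge are
adjacent, and each of them has one edge in $K_{i-1}$ and one in $K_i$.

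A perfect matching can follow any colour class through $H_i$. It can also \emph{switch at $i$}, where
$1\le i\le10$: it contains the edge of colour $c_i$ of $K_{i-1}$, all three edges of $K_i$, and the edge of
colour $c_{i+1}$ of $K_{i+1}$. These edges cover each of the four vertices between $K_{i-1}$ and $K_{i+1}$
exactly once. Let $a_i$ be the arc $(c_i,c_{i+1})$ on the set of colours. We look for an increasing sequence of
indices, no two of them consecutive integers, whose arcs form a closed directed walk. Given such a sequence,
let $C$ be the class of the initial colour of the walk. We obtain $N$ by starting with $C$ at $K_0$ and switching
at the chosen indices. Then $N\neq C$, and the two matchings agree on $K_0$ and $K_{11}$.

If some $a_i$ is a loop, then the index $i$ alone suffices. Otherwise four of the ten arcs join the same two
colours, say $1$ and $2$. If both directions occur among these four, then two oppositely directed ones have
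non-consecutive indices, and we take them. So we may assume that $(1,2)$ occurs at indices $i_1<i_2<i_3<i_4$ and
$(2,1)$ does not occur at all. Then $(2,3)$ occurs between $i_2$ and $i_3$, and $(3,1)$ occurs between $i_3$ and
$i_4$. We take these two indices together with $i_1$.
\end{proof}

\begin{lemma}\label{count}
For some $b$ with $n\le3p+123q+132b$, the tree $\mathcal T$ has $b$ pairwise disjoint flexible subtrees.
\end{lemma}
\begin{proof}
Let $k_1$, $k_2$, and $k_3$ be the numbers of pieces isomorphic to $K_4$ whose degree in $\mathcal T'$ is $1$, $2$,
and at least $3$, respectively. The tree $\mathcal T'$ has at most $q+k_1$ leaves, so $k_3\le q+k_1$. The $k_2$
pieces of degree $2$ form at most $q+k_1+k_3\le2(q+k_1)$ maximal paths. We cut from them as many disjoint paths on
$11$ pieces as possible, say $b'$. Then $k_2\le11b'+20(q+k_1)$. By Lemma~\ref{flexible} we have $b=k_1+b'$ pairwise
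disjoint flexible subtrees. Finally,
$$
|V(G')|\le p+3k_1+2k_2+k_3\le p+41q+44k_1+22b'\le p+41q+44b,
$$
and $n\le3\cdot|V(G')|$.
\end{proof}

\section{Proof and algorithm}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $d=d(G_M)$ and let $b$ be given by Lemma~\ref{count}. By Lemma~\ref{dimension}, $3p+123q\le154d$. By
Lemmas~\ref{gaindim} and~\ref{gainflex},
$$
n\le154d+132b\le(154\cdot1470+132\cdot105)\cdot\gamma(G)=240240\cdot\gamma(G).
$$
If every $3$-cut of $G$ is trivial, then $G$ is its only piece and $p=n$. Hence
$n\le30d\le44100\cdot\gamma(G)$.
\end{proof}

We conclude by explaining how to find the three matchings in polynomial time. Boyd, Iwata, and Takazawa
\cite{BIT} gave a polynomial algorithm for the matching $M$ of Theorem~\ref{ks}. All cuts with at most seven edges
can be listed by inspecting all sets of at most seven edges. To test whether a $7$-cut $K\subseteq M$ is dangerous,
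we give each edge a cost equal to the number of tight cuts that contain it. The cut $K$ is dangerous exactly when it
extends to a perfect matching and the least cost of such an extension equals the number of tight cuts. We thus have
an explicit linear description of the perturbations, and the function $h$ of Lemma~\ref{gaindim} can be found by
linear programming.

A fractional perfect matching can be written in polynomial time as a convex combination of polynomially many perfect
matchings \cite{GLS}. With these combinations, the random choices in Lemmas~\ref{gaindim} and~\ref{gainflex} have
polynomially many outcomes. The flexible subtrees and the corresponding local changes are constructed explicitly in
Section~\ref{sec6}. We go through all outcomes and keep the triple of matchings that covers the most edges.

\end{document}
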